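\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation*}{Notation}

\setlist[enumerate]{leftmargin=22pt,topsep=2pt,label=\upshape{(\arabic*)}}
\setlist[itemize]{leftmargin=20pt,topsep=2pt}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Sig}{\Sigma^1_1}
\newcommand{\Pii}{\Pi^1_1}
\newcommand{\Del}{\Delta^1_1}
\newcommand{\subs}{\subseteq}
\newcommand{\restr}{{\restriction}}
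\newcommand{\cat}{{}^{\frown}}
\newcommand{\Set}[2]{\{\,#1\mid #2\,\}}
\newcommand{\OD}{\mathrm{OD}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Superperfect sets and Silver's Dichotomy theorem]{A note on superperfect sets\\ and Silver's Dichotomy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E15; Secondary: 03E35, 05D10, 54H05}

\begin{abstract}
\ \par
\begin{itemize}[label={$\scriptstyle\bullet$},leftmargin=9pt,topsep=0pt,itemsep=0pt]
\item We strengthen Silver's theorem. Given countably many coanalytic equivalence relations, an analytic set either is covered by a $\sigma$-compact set and countably many classes, or includes a superperfect set of inequivalent elements.
\item On a single superperfect set, Sami's ``clopen plus meager'' decomposition becomes ``clopen plus equality'', for all $\Pii$ equivalence relations at once.
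\item The dichotomy extends to a range of $\sigma$-ideals generated by closed sets and, in Solovay's model, to all definable equivalence relations.
\end{itemize}
\end{abstract}

\maketitle

By Silver's theorem \cite{Silver}, \emph{a coanalytic equivalence relation on a Polish space, having uncountably many classes, has a perfect set of pairwise inequivalent elements}. Building on the proofs of Harrington and Louveau, Sami \cite{Sami} traced this to a decomposition. For a certain Polish topology, the $\Sigma\Delta$-topology, the Baire space $\cN$ splits into two clopen parts, a given $\Pii$ equivalence relation being clopen on one and meager on the other. Mycielski's theorem then supplies the perfect set.

The set so obtained is compact, and one may ask for a larger one. A closed set homeomorphic to $\cN$ is called \emph{superperfect}. Kechris and Saint Raymond showed that an analytic set either includes a superperfect set or is covered by a $\sigma$-compact set; see \cite{Kechris77} and \cite[21.23]{Kechris}. Zapletal merged the two dichotomies for one \emph{Borel} equivalence relation; see \cite{KSZ} and \cite[Theorem 11.6]{Kanovei}. Kanovei \cite{Kanovei} extended this, in effective form, to \emph{finitely many} $\Del$ relations. These are the closest results known to us. We remove both restrictions.

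Given equivalence relations $E_n$, $n<\omega$, a \emph{class} will mean a class of one of them. A set is \emph{free} if no two distinct elements of it are related by any of them.

\begin{theorem*}
Let $A$ be an analytic subset of a Polish space $X$, and let $E_n$, $n<\omega$, be coanalytic equivalence relations on $X$. Exactly one of the following holds.
\begin{enumerate}
\item $A$ is covered by a $\sigma$-compact set and countably many classes.
\item $A$ includes a superperfect free set.
\end{enumerate}
\end{theorem*}

The obstacle is that Mycielski's theorem fails for superperfect sets: some closed nowhere dense subset of $\cN^2$ meets every superperfect square off the diagonal \cite{MRZ}. We show that transitivity, together with definability, repairs it. Sami's decomposition then provides the Polish space in which to apply the repaired theorem.%
\footnote{The closest antecedent of our \S\ref{sec:meager} is Spinas's Ramsey theory for pairs from superperfect sets \cite{Spinas}. The tools used there are classical: Louveau's ultrafilter trees \cite{Louveau} and the Galvin--Glazer method of idempotent ultrafilters. Both are treated in \cite{Todorcevic}.}

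In \S\ref{sec:meager} we prove this form of Mycielski's theorem. In \S\ref{sec:pi} we sharpen Sami's decomposition and prove the dichotomy, with the compact sets replaced by any \emph{tame} family of closed sets. In \S\ref{sec:range} we treat Solovay's model and show that the hypotheses cannot simply be dropped. We do not determine all the families of closed sets for which the dichotomy holds.

\section{Meager equivalence relations}\label{sec:meager}

We work in ZFC. Our references are \cite{Kechris} for the classical theory and \cite{Moschovakis} for the effective one. The classes $\Sig$, $\Pii$, $\Del$ are lightface.

\begin{definition}\label{def:tame}
Let $\cB$ be a family of closed subsets of a Polish space $X$.
\begin{enumerate}
\item $\cB$ is \emph{slight on} $S\subs X$ if there are open sets $U_k$, $k<\omega$, all meeting $S$, and an $F_\sigma$ ideal $J$ on $\omega$, with $\omega\notin J$, such that
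\[
\Set{k}{U_k\cap B\neq\varnothing}\in J\qquad\text{for every }B\in\cB.
\]
\item $\cB$ is \emph{tame} if it is slight on every nonempty set $S$ that is included in no member of $\cB$.
\end{enumerate}
\end{definition}

The following families are tame. In the first three, $J$ is the ideal of finite sets.
\begin{itemize}[label=--]
\item The family $\{\varnothing\}$.
\item The compact sets. Take for $U_k$ the ball of radius $2^{-k}$ about $x_k$, where $(x_k)$ is a sequence in $S$ with no subsequence converging in $X$.
\item The closed sets disjoint from a given, arbitrary, set $Y\subs X$. Take the balls of radius $2^{-k}$ about a point of $\overline S\cap Y$.
\item For an ideal $I$ on $\omega$ containing the finite sets, let $\cB_I$ consist of the bodies of those trees on $\omega$ in which every node has its set of immediate successors in $I$. If $I$ is $F_\sigma$, then $\cB_I$ is tame. Indeed, some node $\sigma$ of the tree of $S$ has a successor set $a\notin I$. Use the basic open sets determined by $\sigma\cat k$, $k\in a$, and the restriction of $I$ to $a$.
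\end{itemize}

\begin{notation*}
Until Theorem \ref{thm:mycielski}, $Z$ is a nonempty Polish space without isolated points, with a bounded complete metric, and $\cB$ is a family of closed sets, slight on every nonempty open set. Fix a countable basis $\cV$ of nonempty open sets. For $s\in\cV$, fix nonempty open sets $U_{s,k}\subs s$ and an ideal $J_s$ witnessing that $\cB$ is slight on $s$. Write $t\prec s$ if $\overline t\subs s$ and $\diam t\le\frac12\diam s$. This is a strict partial order on $\cV$.
\end{notation*}

Say that $D\subs\cV$ is \emph{dense in} a nonempty open set $V$ if every nonempty open subset of $V$ includes a member of $D$. Put
\[
I(s,D)=\Set{k}{D\text{ is dense in some nonempty open }V\subs U_{s,k}},
\]
and call $D$ \emph{$s$-positive} if $I(s,D)\notin J_s$. If $D\cup D'$ is dense in $V$, then one of $D,D'$ is dense in a nonempty open subset of $V$. So the sets that are not $s$-positive form a proper ideal on $\cV$. This ideal contains $\Set{t}{t\not\prec s}$. We also have:
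\begin{equation}\tag{$*$}\label{eq:pos}
\text{if $D'$ is $s$-positive and $D$ is $t$-positive for all $t\in D'$, then $D$ is $s$-positive.}
\end{equation}
Indeed, if $k\in I(s,D')$ then some $t\in D'$ is included in $U_{s,k}$, and $D$ is dense in a nonempty open subset of $t$. Thus $I(s,D')\subs I(s,D)$.

A \emph{system} is a family $p=(p_s)_{s\in\cV}$ of ultrafilters on $\cV$ such that all members of $p_s$ are $s$-positive. Systems are multiplied by the rule
\[
D\in(pq)_s\iff\Set{t}{D\in q_t}\in p_s.
\]
Given $p$, call $D$ \emph{stable} if $D\in p_t$ for every $t\in D$.

\begin{lemma}\label{lem:idem}
Every nonempty closed set of systems that is closed under products contains an idempotent, and there is an idempotent system. If $p$ is idempotent, every member of $p_s$ includes a stable member of $p_s$.
\end{lemma}

\begin{proof}
The systems form a nonempty closed subset of the compact space $(\beta\cV)^{\cV}$, and this set is closed under products by \eqref{eq:pos}. The product is associative, and $p\mapsto pq$ is continuous for each $q$. The Ellis--Numakura lemma gives the idempotents.

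Let $pp=p$, and put $D^*=\Set{t\in D}{D\in p_t}$. For every $s$, $D\in p_s$ implies $D^*\in p_s$. Applying this also to each $t\in D^*$, we see that $D^*$ is stable.
\end{proof}

Fix a system $p$. A \emph{position} is a sequence $h=(r_0,\dots,r_m)$ in $\cV$, with $m\ge1$, such that $r_{i+2}\prec r_i$ whenever $i+2\le m$. We put $p_h=p_{r_{m-1}}$. At $h$, ``almost all $r$'' refers to $p_h$; thus $h\cat r$ is a position for almost all $r$.

A \emph{play} is an infinite sequence with $r_{i+2}\prec r_i$ for all $i$. The plays form a closed subspace $\cP$ of $\cV^\omega$, where $\cV$ is discrete. The \emph{outcome} of a play is the pair $(x,y)$ with $\{x\}=\bigcap_i r_{2i}$ and $\{y\}=\bigcap_i r_{2i+1}$. It depends continuously on the play. For $E\subs Z^2$, let $\widetilde E$ be the set of plays with outcome in $E$.

A \emph{tree at $h$} is a set $T$ of positions extending $h$, with the following properties: $h\in T$; $T$ is closed under initial segments extending $h$; and for each $h'\in T$, $h'\cat r\in T$ for almost all $r$. We call $h$ the \emph{root} of $T$, and write $[T]$ for the set of plays that are branches of $T$. Two trees at $h$ intersect in a tree at $h$.

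A set $X\subs\cP$ is \emph{large at $h$} if $[T]\subs X$ for some tree $T$ at $h$. It is \emph{small at $h$} if its complement is large at $h$. It is \emph{null} if it is small at every position, and \emph{measurable} if at every position it is either large or small. The next lemma is essentially Louveau's \cite{Louveau}.

\begin{lemma}\label{lem:meas}
The null sets form a $\sigma$-ideal. Analytic and coanalytic subsets of $\cP$ are measurable.
\end{lemma}

\begin{proof}
We begin with two observations.

(a) \emph{$X$ is large at $h$ if, and only if, it is large at $h\cat r$ for almost all $r$.} This is seen by restricting trees, and by gluing them. Since the $p_h$ are ultrafilters, it follows that if $X$ is not large at $h$, there is a tree at $h$ at none of whose positions $X$ is large.

(b) \emph{If $T$ is a tree at $h$, and each $X_n$ is small at every position of $T$, then $\bigcup_nX_n$ is small at $h$.} For $h'\in T$ of length $|h|+n$, choose a tree $T_{h'}$ at $h'$ whose branches avoid $X_n$. Keep those $h''\in T$ that belong to $T_{h'}$ for every $h'$ with $h\subs h'\subs h''$. Each position is subject to finitely many constraints, so we obtain a tree at $h$. Its branches avoid every $X_n$.

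By (b), the null sets form a $\sigma$-ideal. Suppose the $X_n$ are measurable and their union is not large at $h$. By (a), there is a tree at $h$ at whose positions all the $X_n$ are small. By (b), the union is small at $h$. So the measurable sets form a $\sigma$-algebra. The set of plays extending a position $h_0$ is large or small at each position at least as long as $h_0$, and then at the shorter ones by (a). Hence closed sets are measurable.

It remains to get closure under the Suslin operation. By Marczewski's theorem \cite[29.13]{Kechris}, it suffices to find, for each $X\subs\cP$, a measurable $\widehat X\supseteq X$ such that all measurable subsets of $\widehat X-X$ are null. Let $X^\sharp$ be the set of plays having only finitely many initial positions at which $X$ is small. If $X$ is small at $h$, a witnessing tree shows that $X^\sharp$ is small at $h$. Otherwise $X^\sharp$ is large at $h$, by (a) applied to the complement of $X$. Thus $\widehat X=X\cup X^\sharp$ is measurable, and is small wherever $X$ is.

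If $Y\subs\widehat X-X$ were large at $h$, then $X$, and so $\widehat X$, would be small at $h$, which is absurd. Hence such a $Y$, if measurable, is null.
\end{proof}

Here is the one place in this section where transitivity is used.

\begin{lemma}\label{lem:trans}
Let $E$ be a meager equivalence relation on $Z$. If $\widetilde E$ is measurable, it is null.
\end{lemma}

\begin{proof}
Otherwise $[T]\subs\widetilde E$ for some tree $T$ at a position $h$, of length $l$ say. Fix dense open sets $O_j\subs Z^2$ whose intersection misses $E$. We build two branches $(r_i)$ and $(r'_i)$ of $T$ such that, for all $j$,
\[
r_{l+2j}=r'_{l+2j}\qquad\text{and}\qquad r_{l+2j+1}\times r'_{l+2j+1}\subs O_j.
\]
At step $i\ge l$, let $D\in p_{r_{i-2}}$ and $D'\in p_{r'_{i-2}}$ be the sets of moves that keep the respective branches in $T$.

If $i=l+2j$, then $r_{i-2}=r'_{i-2}$. So $D$ and $D'$ belong to the same ultrafilter, and we choose $r_i=r_i'\in D\cap D'$.

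If $i=l+2j+1$, use that $D$ and $D'$, being positive, are dense in nonempty open sets $V$ and $V'$ respectively. Take a nonempty open rectangle $W\times W'\subs(V\times V')\cap O_j$. Choose $r_i\in D$ inside $W$, and $r'_i\in D'$ inside $W'$.

The two outcomes share a coordinate $x$, and their other coordinates satisfy $(y,y')\in\bigcap_jO_j$. But $y\,E\,x\,E\,y'$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:fusion}
Let $E_n$, $n<\omega$, be meager equivalence relations on $Z$. Suppose that all the sets $\widetilde E_n$ are measurable for one idempotent system $p$. Then there is a continuous injection $g:\cN\to Z$, with free range, such that $g^{-1}[B]$ is nowhere dense for every $B\in\cB$.
\end{proposition}

\begin{proof}
By the last two lemmas, $\bigcup_n\widetilde E_n$ is null. For each position of length $2$, fix a tree at that position whose branches avoid this set. Using Lemma \ref{lem:idem}, we may then assign to every position $h$ a stable set $D_h\in p_h$ so that:
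\begin{equation}\tag{$**$}\label{eq:obey}
\text{a play with $r_{m+1}\in D_{(r_0,\dots,r_m)}$ for all $m\ge1$ lies in no $\widetilde E_n$.}
\end{equation}
Write each $J_s$ as an increasing union of compact sets $J_{s,n}\subs 2^\omega$, each closed under subsets.

\smallskip\noindent\emph{Construction.} We define $s_\sigma\in\cV$, for $\sigma\in\omega^{<\omega}$, in stages, finitely many at each stage. Start with any $s_\varnothing$. Let $(\sigma_n)$ list $\omega^{<\omega}$, each sequence occurring infinitely often.

At stage $n$, put $\sigma=\sigma_n$, and do nothing unless $s=s_\sigma$ is already defined. Since $\prec$ is a strict order, only finitely many positions $h$ have all their terms among the sets defined so far. Let $D$ be the intersection of $\Set{t}{t\prec s}$ with all the $D_h$, for such $h$, that belong to $p_s$.

Then $D\in p_s$, so $I(s,D)\notin J_s$. As $J_{s,n}$ is closed, some nonempty finite $a\subs I(s,D)$ lies outside $J_{s,n}$. For each $k\in a$, choose a member of $D$ included in $U_{s,k}$. Let these be the sets $s_{\sigma\cat i}$ for the first $|a|$ values of $i$ not yet treated.

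Every $s_\sigma$ is eventually defined. Let $g(\alpha)$ be the point of $\bigcap_l s_{\alpha\restr l}$. Clearly $g$ is continuous.

\smallskip\noindent\emph{Each $g^{-1}[B]$ is nowhere dense.} Fix $\sigma$, and put $s=s_\sigma$. The set of all $k$ used for the successors of $\sigma$ belongs to no $J_{s,n}$, hence not to $J_s$. So $U_{s,k}$ misses $B$ for one such $k$, and therefore some $s_{\sigma\cat i}$ misses $B$.

\smallskip\noindent\emph{Distinct reals have inequivalent images.} Let $\alpha\restr j\neq\beta\restr j$. The sequences $\alpha\restr l$ and $\beta\restr l$, for $l>j$, have pairwise distinct immediate predecessors, so they receive their sets at pairwise distinct stages. List them in the order of these stages, and cut the list into maximal runs coming from the same real. Each run is finite, and the runs alternate between $\alpha$ and $\beta$.

Let $\rho_m$ be the last term of the $m$-th run, and put $r_m=s_{\rho_m}$. Then $(r_m)$ is a play, and its outcome consists of $g(\alpha)$ and $g(\beta)$. We check the hypothesis of \eqref{eq:obey}.

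Let $m\ge1$ and $h=(r_0,\dots,r_m)$. Let $\tau_1,\dots,\tau_e=\rho_{m+1}$ be the next run, and put $\tau_0=\rho_{m-1}$. Each $\tau_{i+1}$ is an immediate successor of $\tau_i$, and receives its set after all the terms of $h$ have been defined. Hence, by the construction and by stability,
\[
D_h\in p_{s_{\tau_i}}\ \Longrightarrow\ s_{\tau_{i+1}}\in D_h\ \Longrightarrow\ D_h\in p_{s_{\tau_{i+1}}}.
\]
Since $D_h\in p_h=p_{s_{\tau_0}}$, induction gives $r_{m+1}\in D_h$. Thus $g(\alpha)$ and $g(\beta)$ are $E_n$-inequivalent for every $n$. In particular, they are distinct.
\end{proof}

\begin{theorem}\label{thm:mycielski}
Let $Z$ be a nonempty Polish space, and $\cB$ a family of closed sets, slight on every nonempty open set. Let $E_n$, $n<\omega$, be meager equivalence relations on $Z$, each analytic or coanalytic. There is a continuous injection $g:\cN\to Z$, with free range, such that $g^{-1}[B]$ is nowhere dense for every $B\in\cB$.
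\end{theorem}

\begin{proof}
$Z$ has no isolated point, since it carries a meager reflexive relation. Apply Lemmas \ref{lem:idem} and \ref{lem:meas}, and the proposition.
\end{proof}

Take $Z=\cN$, and let $\cB$ be the compact sets. By Baire's theorem, no $\sigma$-compact set covers the range of $g$. So this range includes a superperfect set, by the Kechris--Saint Raymond theorem. Thus \emph{countably many meager coanalytic equivalence relations on $\cN$ have a superperfect free set}.

\section{\texorpdfstring{$\Pii$}{Coanalytic} equivalence relations}\label{sec:pi}

Let $\cS$ be the $\Sigma\Delta$-topology on $\cN$. It has for a basis the $\Sig$ sets that are intersections of $\Del$ sets, and it refines the standard topology. For a $\Pii$ equivalence relation $E$, put
\[
H_E=\bigcup\Set{D\in\Del}{D^2\subs E},\qquad Z_E=\cN-H_E.
\]
The set $H_E$ is $\Pii$, uniformly in $E$, and is covered by countably many classes. We use the following results of \cite[\S\S1--2]{Sami}, which relativize to any real.

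\begin{theorem*}[Sami]
The topology $\cS$ is Polish, and for this topology:
\begin{enumerate}
\item every $\Pii$ set that is a union of $\Del$ sets, such as $H_E$, is clopen;
\item every nonempty $\Sig$ set is nonmeager;
\item $E\cap Z_E^2$ is meager for $\cS\times\cS$, and all its classes are meager.
\end{enumerate}
\end{theorem*}

The words ``compact'' and ``superperfect'' keep their standard meaning. Let $K$ be the $\sigma$-compact set of reals that are bounded pointwise by a $\Del$ real. The following is well known; see \cite{Kechris77}.

\begin{lemma}\label{lem:K}
$K$ is $\Pii$ and $\cS$-clopen. Every $\Sig$ set included in a compact set is included in $K$.
\end{lemma}

\begin{proof}
$K$ is a union of $\Del$ sets, and is $\Pii$ by \cite[4D.3]{Moschovakis}. If a $\Sig$ set $U$ is included in a compact set, then $\forall n\,\exists m\,\forall x\in U\,(x(n)\le m)$. The relation between $n$ and $m$ is $\Pii$, so $\Delta$-selection \cite[4B.5]{Moschovakis} gives a $\Del$ bound for $U$.
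\end{proof}

\begin{theorem}\label{thm:canon}
Every $\Sig$ set $A\not\subs K$ includes a superperfect set $P$ with the following property. For every $\Pii$ equivalence relation $E$ on $\cN$, and all distinct $x,y\in P$,
\[
x\,E\,y\iff\exists D\in\Del\,(x,y\in D\ \&\ D^2\subs E).
\]
Thus, on $P$, each such $E$ is the sum of a clopen relation on $P\cap H_E$, for $\cS\times\cS$, and of equality on $P\cap Z_E$.
\end{theorem}

\begin{proof}
We work in $\cS$. The set $A-K$ is nonempty and $\Sig$, so it is comeager in some nonempty basic open set $U$. As $K$ is open, $U$ misses $K$.

For each $E$, let $M_E$ be the set of points of $Z_E$ that are equivalent to a point of $H_E$. It is a countable union of classes of $E\cap Z_E^2$, hence is meager. There are only countably many $\Pii$ relations. So we can choose a dense $G_\delta$ subset $Y$ of $U$, included in $A$ and disjoint from every $M_E$. With the topology $\cS$, $Y$ is Polish.

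Let $V\subs U$ be a nonempty basic open set. By the lemma, $V$ is included in no compact set. Neither is its dense subset $V\cap Y$. Consequently $Y$ has no isolated point, and the traces on $Y$ of the compact sets form a family that is slight on every nonempty open subset of $Y$.

For each $E$, the union of $E\cap(Z_E\cap Y)^2$ with the equality relation of $Y$ is a meager coanalytic equivalence relation on $Y$. Apply Theorem \ref{thm:mycielski} to all these relations together. The range of $g$ is analytic, and is covered by no $\sigma$-compact set. It therefore includes a superperfect set $P$.

Let $x,y\in P$ be distinct, with $x\,E\,y$. They are not both in $Z_E$, and neither is in $M_E$, so both are in $H_E$. Each then lies in a $\Del$ subset of their common class, and the union of these two sets serves as $D$. The converse implication is trivial.
\end{proof}

\begin{theorem}\label{thm:effective}
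Let $A\subs\cN$ be $\Sig$, and let $(E_n)$ be a uniformly $\Pii$ sequence of equivalence relations on $\cN$. Exactly one of the following holds.
\begin{enumerate}
\item $A\subs K\cup\bigcup_nH_{E_n}$.
\item $A$ includes a superperfect free set.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) fails, apply the last theorem to the $\Sig$ set $A-\bigcup_nH_{E_n}$. If (1) holds, every free subset of $A$ is covered by $K$ and a countable set, so is not superperfect.
\end{proof}

For a single relation $E$, this refines Sami's decomposition into three clopen parts,
\[
\cN=H_E\oplus(Z_E\cap K)\oplus(Z_E-K).
\]
The relation is clopen on the first part, and the second is covered by a $\sigma$-compact set. Every nonempty $\Sig$ subset of the third includes a superperfect set of inequivalent elements. Silver's theorem is recovered by applying Theorem \ref{thm:effective}, on $\cN^2\cong\cN$, to the relation ``$x\,E\,y$'' between pairs $(x,u)$ and $(y,v)$: no $\sigma$-compact set covers a fiber $\{x\}\times\cN$.

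\medskip
We turn to other families of closed sets. The next lemma assumes nothing about the family, not even definability. Its last step is the kernel argument familiar from Solecki's covering theorem \cite{Solecki}.

\begin{lemma}\label{lem:reduction}
Let $X$ be Polish, $A\subs X$ analytic, $\cB$ a family of closed subsets of $X$, and $E_n$, $n<\omega$, coanalytic equivalence relations on $X$. Suppose that $A$ is not covered by countably many members of $\cB$ and countably many classes. Then there are a nonempty Polish space $Z$ and a continuous $f:Z\to A$ such that each $f^{-1}[B]$, $B\in\cB$, is nowhere dense, and each $E_n$ pulls back to a meager relation on $Z$.
\end{lemma}

\begin{proof}
Pulling everything back by a continuous surjection $\cN\to A$, we may assume that $A=X=\cN$. Let $C\subs\cN^3$ be a closed set whose projection is $\cN^2-\bigcup_nE_n$, and put $Q=\Set{(a,b)\in 2^\omega\times2^\omega}{a\neq b}$. Let $W$ be the set of pairs of continuous maps $\varphi:2^\omega\to\cN$ and $w:Q\to\cN$ such that
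\[
(\varphi(a),\varphi(b),w(a,b))\in C\qquad\text{for all }(a,b)\in Q.
\]
As $Q$ is a countable disjoint union of compact open sets, $W$ is Polish for the compact-open topologies. For $B\in\cB$, the set $B^*$ of those $(\varphi,w)\in W$ for which the range of $\varphi$ meets $B$ is closed.

We claim that no countable family of sets $B_i^*$ covers $W$. Relativize $\cS$ to a real for which $\bigcup_iB_i$ is $\Del$ and $(E_n)$ is uniformly $\Pii$. The set $\bigcap_nZ_{E_n}-\bigcup_iB_i$ is clopen, it is nonempty by hypothesis, and all the $E_n$ are meager on it. Mycielski's theorem \cite[19.1]{Kechris} gives a continuous injection $\varphi_0$ of $2^\omega$ into this set, with free range.

By the Jankov--von Neumann theorem, there is a Baire measurable $w_0:Q\to\cN$ with $(\varphi_0(a),\varphi_0(b),w_0(a,b))\in C$ throughout $Q$. Its restriction to some comeager set $G\subs Q$ is continuous. Mycielski's theorem, again, gives a continuous injection $\psi:2^\omega\to2^\omega$ with $(\psi(a),\psi(b))\in G$ for $a\ne b$. Then $(\varphi_0\circ\psi,\ w_0\circ(\psi\times\psi))$ lies in $W$ and in no $B_i^*$. This proves the claim.

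Remove from $W$ every open set that is covered by countably many sets $B^*$. By the claim and Lindel\"of's property, what remains is a nonempty closed set $W'$, in which each $B^*\cap W'$ is nowhere dense. Put
\[
Z=W'\times2^\omega,\qquad f(\varphi,w,a)=\varphi(a).
\]
The set $f^{-1}[B]$ is included in $(B^*\cap W')\times2^\omega$, so is nowhere dense. The preimage of a class has the Baire property, and meets each fiber $\{(\varphi,w)\}\times2^\omega$ in at most one point. By the Kuratowski--Ulam theorem it is meager. By the same theorem, so is the pullback of each $E_n$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be Polish, $A\subs X$ analytic, $\cB$ a tame family of closed subsets of $X$, and $E_n$, $n<\omega$, coanalytic equivalence relations on $X$. Exactly one of the following holds.
\begin{enumerate}
\item $A$ is covered by countably many members of $\cB$ and countably many classes.
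\item There is a continuous injection $g:\cN\to A$, with free range, such that $g^{-1}[B]$ is nowhere dense for every $B\in\cB$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (2), the preimage of a class has at most one point, so (1) fails by Baire's theorem.

Suppose that (1) fails, and take $f:Z\to A$ from the lemma. If $V\subs Z$ is open and nonempty, then $f[V]$ is included in no member of $\cB$, so $\cB$ is slight on $f[V]$. Taking preimages of the witnessing open sets, we see that $\Set{f^{-1}[B]}{B\in\cB}$ is slight on $V$. Apply Theorem \ref{thm:mycielski} to this family and to the pullbacks of the $E_n$. The resulting map, followed by $f$, is as in (2).
\end{proof}

Under (2), the range of $g$ is an analytic free set that is not covered by countably many members of $\cB$. Applying to it the classical dichotomy for $\cB$ gives the following instances.

\begin{itemize}[label=--]
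\item The compact sets give the theorem of the introduction, by \cite[21.23]{Kechris}.
\item Let $Y\subs X$ be any set disjoint from $A$. \emph{Either $A$ is covered by an $F_\sigma$ set disjoint from $Y$ and countably many classes, or there is a Cantor set $P\subs A\cup Y$ such that $P\cap Y$ is countable and dense in $P$, and $P-Y$ is free.} Here one applies the Kechris--Louveau--Woodin theorem \cite[21.22]{Kechris}. The case $Y=X-A$ merges the theorems of Silver and Hurewicz.
\item Call a nonempty tree \emph{$I$-superperfect} if each node has an extension whose set of immediate successors lies outside $I$. For a Borel ideal $I$, an analytic subset of $\cN$ that is not covered by countably many members of $\cB_I$ includes the body of such a tree; see \cite{KanoveiCompact}. So, \emph{for $I$ an $F_\sigma$ ideal and $\cB=\cB_I$, alternative \textup{(2)} yields an $I$-superperfect tree whose body is a free subset of $A$.}
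\end{itemize}

\section{The range of the dichotomy}\label{sec:range}

Silver's theorem is false for analytic equivalence relations, which can have exactly $\aleph_1$ classes and no perfect free set. In Solovay's model this is the only kind of exception. For $\cB=\{\varnothing\}$, that is due to Stern \cite{Stern}. We prove it for all definable tame families.

By \emph{Solovay's model} we mean $L[G]$, where $G$ is generic for the Levy collapse of an inaccessible cardinal of $L$ to $\omega_1$. We recall from \cite{Solovay} that the following hold there, for every real $a$.
\begin{itemize}[label=--]
\item $\omega_1$ is inaccessible in $L[a]$, and every real lies in a $\mathrm{Coll}(\omega,\lambda)$-generic extension of $L[a]$, for some infinite $\lambda<\omega_1$.
\item Every $\OD(a)$ set of reals has the Baire property, and has the form $\Set{x}{L[a][x]\models\psi(x)}$, where the parameters of $\psi$ are $a$ and ordinals.
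\end{itemize}

\begin{lemma}\label{lem:solovay}
In Solovay's model, let $Z$, $\cV$, $(U_{s,k})$ and $(J_s)$ be as in \S\ref{sec:meager}, with $\cV$ identified with $\omega$. Let $b$ be a real such that $L[b]$ contains the relations $t\subs s$, $t\prec s$ and $t\subs U_{s,k}$, and a sequence of codes for the $J_s$. There is an idempotent system for which every $\OD(b)$ set of plays is measurable.
\end{lemma}

\begin{proof}
Positivity is a Borel property coded in $L[b]$. So the facts preceding Lemma \ref{lem:idem} hold in $L[b]$, which therefore has an idempotent system $q$ of its own. Consider the systems $p$ with $q_s\subs p_s$ for all $s$. They form a closed set, which is nonempty because the members of $q_s$ are $s$-positive. This set is closed under products, because $D\in q_s$ implies $\Set{t}{D\in q_t}\in q_s$. Let $p$ be an idempotent in it.

Let $\mathbb P\in L[b]$ be the set of trees, with arbitrary roots, that $L[b]$ defines from $q$, ordered by inclusion. These are also trees for $p$. The following two arguments are the usual ones for Laver forcing with ultrafilters.

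\smallskip\noindent\emph{The plays that are not $\mathbb P$-generic over $L[b]$ form a null set.} Let $\cD\in L[b]$ be dense in $\mathbb P$, and put $O=\bigcup_{T\in\cD}[T]$. In $L[b]$, let $R$ be the least set of positions that contains the roots of the members of $\cD$, and contains $h$ whenever it contains $h\cat r$ for $q_h$-almost all $r$. By induction, $O$ is large at every position of $R$.

If $h\notin R$, some member of $\mathbb P$ with root $h$ is disjoint from $R$. It would include a member of $\cD$, which is impossible. So $\cP-O$ is null. There are countably many such $\cD$. If a play $\pi$ belongs to all the corresponding sets $O$, then $\Set{T\in\mathbb P}{\pi\in[T]}$ is a generic filter, and $\pi$ is the union of its roots. This proves the assertion.

\smallskip\noindent\emph{Every sentence of the forcing language is decided by a condition with prescribed root.} Argue in $L[b]$, and call $h$ good if a condition with root $h$ decides the sentence. If almost all $h\cat r$ are good, then almost all of them admit the same decision, and gluing the conditions shows that $h$ is good. So a position that is not good is the root of a condition with no good position. No stronger condition could decide the sentence, which is absurd.

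\smallskip
Now let $X=\Set{\pi}{L[b][\pi]\models\psi(\pi)}$, and let $h$ be a position. Take $T$, with root $h$, deciding whether the generic play satisfies this definition. Apart from a null set, $[T]$ is included in $X$ or in its complement. Hence $X$ is large or small at $h$.
\end{proof}

\begin{theorem}\label{thm:solovay}
In Solovay's model, let $A\subs\cN$, let $(E_n)$ be a sequence of equivalence relations on $\cN$, and let $\cB$ be a tame family of closed subsets of $\cN$, all three being $\OD(a)$ for a real $a$. Exactly one of the following holds.
\begin{enumerate}
\item $A$ is covered by countably many members of $\cB$ and the $\OD(a)$ classes.
\item There is a continuous injection $g:\cN\to A$, with free range, such that $g^{-1}[B]$ is nowhere dense for every $B\in\cB$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (2), a real that $g$ sends into an $\OD(a)$ class is definable from $a$, a code for $g$, and ordinals. There are countably many such reals, so (1) fails by Baire's theorem.

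Suppose that (1) fails. Remove from $A$ the $\OD(a)$ classes, and those closed sets coded in $L[a]$ that are included in a member of $\cB$. The latter are countable in number, so the remainder $A'$ is nonempty. It is also $\OD(a)$.

Some element of $A'$ is the value of a $\mathrm{Coll}(\omega,\lambda)$-name $\tau\in L[a]$, with $\lambda<\omega_1$. Working below a suitable condition, we may assume that $\tau[c]\in A'$ for every $c\in\lambda^\omega$ that is generic over $L[a]$. These $c$ form a dense $G_\delta$ set $Z\subs\lambda^\omega$, and $f(c)=\tau[c]$ is continuous on $Z$.

Let $V$ be the basic open subset of $Z$ given by a condition $u$. The closure of $f[V]$ is the body of the tree of those $\sigma$ for which some extension of $u$ forces $\sigma\subs\tau$. This tree is in $L[a]$, and its body meets $A'$. So $f[V]$ is included in no member of $\cB$. By tameness, $\Set{f^{-1}[B]}{B\in\cB}$ is slight on $V$.

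The pullback $F_n$ of $E_n$ has the Baire property. If it were nonmeager, the preimage of some $E_n$-class would be comeager in such a set $V$. That class would be definable from $a$, $\tau$, $u$ and ordinals, hence $\OD(a)$, and yet would meet $A'$. So each $F_n$ is meager.

Choose the data of \S\ref{sec:meager} for $Z$. Take $b$ as in the lemma, coding enough for all the sets $\widetilde F_n$ to be $\OD(b)$. Proposition \ref{prop:fusion} then applies, and its map, followed by $f$, is as in (2).
\end{proof}

In ZFC, Theorem \ref{thm:mycielski} does need a definability hypothesis. Let $R\subs\cN^2$ be nowhere dense and meet every superperfect square off the diagonal \cite{MRZ}. Every superperfect set includes continuum many disjoint superperfect sets. So, by transfinite recursion, we can choose in each superperfect set two distinct $R$-related points, the chosen pairs being disjoint. They generate a nowhere dense equivalence relation with no superperfect free set.

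Nor can tameness be omitted from Theorem \ref{thm:main}. Take the closed nowhere dense subsets of $2^\omega$, and the relation of eventual equality. Its classes are countable and its analytic free sets are meager, so both alternatives fail.

Our last result shows that ``$F_\sigma$'' cannot be relaxed to ``$F_{\sigma\delta}$'' in Definition \ref{def:tame}, even for relations with classes of at most two elements. A \emph{Borel} relation of that kind has a Borel transversal, so the space is a union of two Borel free sets. The failure is thus specific to coanalytic relations.

\begin{proposition}
Assume $V=L$, and let $I$ be the ideal of sets of density zero. There is a coanalytic equivalence relation $E$ on $\cN$, with classes of at most two elements, such that no $I$-superperfect tree has a free body. Hence both alternatives of Theorem \ref{thm:main} fail for $A=\cN$, $E_n=E$ and $\cB=\cB_I$.
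\end{proposition}

\begin{proof}
Let $S\subs\omega$ have positive upper density. For all large $l$, the $l$-th binary digit takes each of its two values infinitely often on $S$. Otherwise, for every $m$, $S$ would be almost included in a set of density $2^{-m}$.

Let $T$ be $I$-superperfect, $N\subs\cN$ countable, and $z\in2^\omega$. We claim that $T$ has distinct branches $x,y\notin N$ such that $z$ is recursive in $(x,y)$. Call a node \emph{rich} if its successor set lies outside $I$. We build rich initial segments $s$ of $x$ and $t$ of $y$, starting with $s=t$. Step $i$ has two parts.
\begin{itemize}[label=--]
\item Choose $l_i$, with $t\cat l_i\in T$, greater than all entries so far, and large enough for the observation above to apply to the successor set of $s$. Replace $t$ by a rich extension of $t\cat l_i$.
\item Choose $u_i$, with $s\cat u_i\in T$, greater than all entries so far, and with $l_i$-th binary digit $z(i)$. Replace $s$ by a rich extension of $s\cat u_i$.
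\end{itemize}
There are infinitely many choices each time, so we can also avoid the $i$-th element of $N$. Now $u_i$ is the first entry of $x$ exceeding $l_i$, and $l_{i+1}$ is the first entry of $y$ exceeding $u_i$. So $(x,y)$ computes $z$. Also $x\neq y$, since $u_0\ne l_0$. This proves the claim.

We now use A.~W.~Miller's coding method, in the form given by Vidny\'anszky \cite[Theorem 1.3]{Vidnyanszky}. Assume $V=L$, let $M=\cN^2\cong\cN$, and let $\Theta$ be an uncountable Borel set. Let $F\subs M^{\le\omega}\times\Theta\times M$ be coanalytic, with all sections $F_{(e,\theta)}$ cofinal in the Turing degrees. The theorem gives an enumeration $\Theta=\Set{\theta_\xi}{\xi<\omega_1}$ and a coanalytic set $\Set{m_\xi}{\xi<\omega_1}$ such that $m_\xi\in F_{(e_\xi,\theta_\xi)}$, where $e_\xi$ lists $\Set{m_\eta}{\eta<\xi}$.

Take for $\Theta$ the set of $I$-superperfect trees. Let $F_{(e,T)}$ consist of the pairs of distinct branches of $T$, neither of which occurs in a pair listed by $e$. This $F$ is Borel, and its sections are cofinal by the claim. We obtain a coanalytic set of disjoint pairs, with a pair in the body of each tree of $\Theta$. Let $E$ be the union of this set, its converse, and equality.

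Alternative (1) fails because the members of $\cB_I$ are nowhere dense. Alternative (2) fails because it would yield an $I$-superperfect tree with a free body.
\end{proof}

We leave open the exact extent of the dichotomy for Borel relations: \emph{which $\sigma$-ideals generated by closed sets satisfy it, and is the one generated by $\cB_I$, for $I$ the density zero ideal, among them}?

\end{document}
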